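\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}

\title[Ricci Rigidity of Minimal Hypersurfaces]{Sharp Ricci Rigidity of Odd-Dimensional Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42, 53C24; Secondary 53C20, 53C21}
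\keywords{Minimal hypersurfaces, Ricci pinching, Clifford hypersurfaces, Codazzi tensors, constant mean curvature}

\begin{document}

\begin{abstract}
We prove that a complete minimal hypersurface of odd dimension $n=2k+1$ in the unit sphere, whose Ricci curvature is at least $n(n-3)/(n-1)$, is totally geodesic or covers the Clifford hypersurface $\Sph^k\times\Sph^{k+1}$. This determines, in codimension one, the optimal odd-dimensional form of Ejiri's pinching theorem. In particular, the equator is the only complete minimal hypersurface of $\Sph^4$ with positive Ricci curvature. In dimension three the result is intrinsic: on a closed three-manifold with nonnegative Ricci curvature, every Codazzi tensor with constant trace is parallel. We deduce the classification of complete constant mean curvature hypersurfaces of $\Sph^4$ with nonnegative Ricci curvature. The proofs adapt a method of Catino and Dameno: a Weitzenb\"ock identity is weighted by a function of the eigenvalues, its indefinite gradient term is computed in an eigenframe, and cutoffs of vanishing energy take care of eigenvalue crossings and of infinity. Classical examples show that the hypotheses are sharp.
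\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a \emph{minimal hypersurface} immersed in the unit sphere $\Sph^{n+1}$, with shape operator $A$ and principal curvatures
\[
\lambda_1\geq\dots\geq\lambda_n,\qquad \lambda_1+\dots+\lambda_n=0.
\]
All manifolds in this paper are connected and without boundary. By the Gauss equation, the sectional curvatures of the principal planes and the Ricci tensor are
\begin{equation}\label{eq:gauss}
K_{ij}=1+\lambda_i\lambda_j,\qquad \Ric=(n-1)g-A^2 .
\end{equation}
After the equators, the simplest examples are the \emph{Clifford hypersurfaces}
\[
C_{m,n-m}=\Sph^m\Bigl(\sqrt{\tfrac mn}\Bigr)\times\Sph^{n-m}\Bigl(\sqrt{\tfrac{n-m}n}\Bigr),
\qquad 1\leq m\leq \frac n2 .
\]
By the theorems of Simons \cite{Simons}, Chern--do Carmo--Kobayashi \cite{CdCK} and Lawson \cite{Lawson}, these are the only closed examples with $|A|^2\leq n$, up to coverings.

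The corresponding problem for the Ricci curvature asks which lower bound forces $M$ to be an equator. Ejiri \cite{Ejiri} proved that $\Ric>n-2$ suffices for closed minimal submanifolds of dimension $n\geq4$ and any codimension. When $n$ is even this is optimal, because of $C_{n/2,n/2}$. When $n=2k+1$ is odd, the natural competitor is $C_{k,k+1}$, whose smallest Ricci eigenvalue is only
\[
\frac{n(n-3)}{n-1}=n-2-\frac{2}{n-1},
\]
and the optimal constant has remained undetermined. We find it for hypersurfaces.

\begin{theorem}\label{thm:main}
Let $M$ be a complete minimal hypersurface of odd dimension $n=2k+1\geq3$ immersed in $\Sph^{n+1}$. Assume that
\[
\Ric\geq\frac{n(n-3)}{n-1}\quad\text{on }M.
\]
Then $M$ is an equator or covers the Clifford hypersurface $C_{k,k+1}$.
\end{theorem}

By \eqref{eq:gauss}, the hypothesis can be written as
\[
\lambda_i^2\leq\frac{n+1}{n-1}\quad\text{for every }i .
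\]
It allows $|A|^2$ to reach $n+1$, so it lies outside the range of Simons' theorem.

The earlier results are of two kinds. On the metric side, Shen \cite{Shen} treated $n=3$ under the bound $\Ric\geq1$, and H. Li \cite{Li1993} lowered Ejiri's constant to
\[
n-2-\frac1{n-1}
\]
in odd dimensions; see \cite{XuGu,XuLengGu} for parallel mean curvature. To our knowledge this was the best constant available. For hypersurfaces, it is exactly the bound which implies $|A|^2\leq n$. On the topological side, Hasanis and Vlachos \cite{HasanisVlachos,Vlachos} reached the constant of Theorem \ref{thm:main}: for odd $n\geq5$, the strict inequality implies that $M$ is homeomorphic to a sphere. This does not give rigidity, since there are minimal hyperspheres which are not equators \cite{Hsiang}.

The first case of Theorem \ref{thm:main} is worth stating separately.

\begin{corollary}\label{cor:S4}
A complete minimal hypersurface of $\Sph^4$ with nonnegative Ricci curvature is an equator or covers $C_{1,2}$. In particular, if its Ricci curvature is positive definite at one point as well, it is an equator.
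\end{corollary}

For closed hypersurfaces, this was known under the two-sided bound $0\leq\Ric\leq3/2$ \cite{Li1995}. It shows that Almgren's uniqueness theorem for minimal two-spheres \cite{Almgren}, which fails in $\Sph^4$ by \cite{Hsiang}, is restored by the assumption $\Ric\geq0$.

Corollary \ref{cor:S4} comes from an intrinsic statement. Recall that a symmetric $2$-tensor $A$ is a \emph{Codazzi tensor} if $\nabla A$ is totally symmetric. On a closed manifold with nonnegative \emph{sectional} curvature, every Codazzi tensor with constant trace is parallel (Berger--Ebin \cite{BergerEbin}; see \cite[Chapter 16]{Besse}). In dimension three, the Ricci curvature is enough.

\begin{theorem}\label{thm:codazzi}
Let $(M,g)$ be a closed three-manifold and let $A$ be a Codazzi tensor with constant trace. Denote its eigenvalues by $\lambda_1\geq\lambda_2\geq\lambda_3$ and corresponding unit eigenvectors by $e_1,e_2,e_3$. Then
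\begin{equation}\label{eq:main-inequality}
\int_M\Bigl[(\lambda_1-\lambda_2)^2\Ric(e_1,e_1)+(\lambda_2-\lambda_3)^2\Ric(e_3,e_3)+\frac15|\nabla A|^2\Bigr]\dd\mu\leq0 .
\end{equation}
In particular, if $\Ric\geq0$, then $A$ is parallel.
\end{theorem}

The integrand is well defined, because each Ricci term vanishes wherever the corresponding eigenline is not unique. A localized form of \eqref{eq:main-inequality} applies to every value of the mean curvature and does not require compactness.

\begin{theorem}\label{thm:cmc}
Let $M$ be a complete hypersurface immersed in $\Sph^4$ with constant mean curvature and $\Ric\geq0$. Then $M$ is a totally umbilical sphere or covers a product $\Sph^1(r)\times\Sph^2(\sqrt{1-r^2})$, $0<r<1$.
\end{theorem}

For closed hypersurfaces with nonnegative sectional curvature, this is a theorem of Nomizu and Smyth \cite{NomizuSmyth}.

Our method comes from the recent work of Catino and Dameno \cite{CatinoDameno} on four-manifolds with harmonic self-dual Weyl curvature, which in turn builds on Derdzi\'nski \cite{Derdzinski} and LeBrun \cite{LeBrun}. They start from a Weitzenb\"ock identity for an eigenform of $W^+$, weighted by a power of its eigenvalue. The gradient term has no evident sign, but the first-order system $\delta W^+=0$ allows them to compute it exactly in an eigenframe. A zero-capacity argument then carries the integration across the set where the construction degenerates, and to infinity.

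Here the first-order system is the Codazzi equation, and the new ingredient is the choice of weights. In dimension three we use \emph{both} extreme eigenvectors, each weighted by the square of its gap from the middle eigenvalue. Neither gradient term has a sign, but their sum is positive definite. These weights also make the crossing sets negligible, so no simplicity assumption is needed. Divergences built from a principal frame, with cutoffs near multiple eigenvalues, were used for hypersurfaces of constant scalar curvature by de Almeida and Brito \cite{AlmeidaBrito}.

In higher dimensions we combine Simons' identity with the analogous identity for $A^2$, a version of which appears in the work of Peng and Terng \cite{PengTerng}. No constant weights are used: the two identities are multiplied by the fifth and sixth powers of an explicit function of $|A|^2$. The eigenframe computation then shows that the gradient term is again positive definite.

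The paper is organized as follows. Section \ref{sec:weights} contains the pointwise identity in dimension three. In Section \ref{sec:proof} we integrate it and prove Theorem \ref{thm:codazzi}. Section \ref{sec:complete} gives Theorem \ref{thm:cmc} and Corollary \ref{cor:S4}. In Section \ref{sec:odd} we prove Theorem \ref{thm:main} for $n\geq5$. Section \ref{sec:sharp} discusses the sharpness of the hypotheses.

\begin{remark}
All our statements about submanifolds concern codimension one. For $n=3$ this restriction is necessary (see Section \ref{sec:sharp}). We do not determine the optimal constant for odd $n\geq5$ in higher codimension.
\end{remark}

\section{Eigenvalue gaps as weights}\label{sec:weights}

Let $A$ be a smooth Codazzi tensor with constant trace on a Riemannian manifold $(M,g)$. Given an orthonormal eigenbasis $\{e_i\}$ at a point, we write
\[
h_{ijl}=(\nabla_{e_l}A)(e_i,e_j).
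\]
The first-order system says that
\begin{equation}\label{eq:codazzi}
h_{ijl}\ \text{is totally symmetric},\qquad \sum_ih_{iil}=0 .
\end{equation}
The ordered eigenvalues $\lambda_i$ are locally Lipschitz. By Rademacher's theorem, they are all differentiable at almost every point, and we call such a point \emph{regular}.

\begin{lemma}\label{lem:eigen}
At a regular point, in any orthonormal eigenbasis, $e_l(\lambda_i)=h_{iil}$. Moreover, if $i\neq j$ and $\lambda_i=\lambda_j$, then $h_{ijl}=0$ and $h_{iil}=h_{jjl}$ for every $l$.

Near any point where $\lambda_i$ is simple, the unit eigenvector $e_i$ can be chosen smoothly, and
\begin{equation}\label{eq:nabla-e}
\nabla_{e_l}e_i=\sum_{j\neq i}\frac{h_{ijl}}{\lambda_i-\lambda_j}\,e_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be an eigenspace at a regular point, and follow $A$ along the geodesic with initial velocity $e_l$, in a parallel frame. By first-order perturbation theory, the right derivatives of the eigenvalues issuing from $E$ are the eigenvalues of the restriction of the bilinear form $\nabla_{e_l}A$ to $E$, in decreasing order. The left derivatives are the same numbers in increasing order. The two lists agree, so this restriction is a multiple of the metric. This proves the first part. For \eqref{eq:nabla-e}, differentiate $Ae_i=\lambda_ie_i$ and pair the result with $e_j$.
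\end{proof}

For the rest of this section $\dim M=3$. We set
\[
p=\lambda_1-\lambda_2,\qquad q=\lambda_2-\lambda_3,\qquad U_1=\{p>0\},\qquad U_3=\{q>0\},
\]
and we define, on $U_1$ and $U_3$ respectively,
\[
X_1=p^2\bigl(\nabla_{e_1}e_1-(\dv e_1)e_1\bigr),\qquad
X_3=q^2\bigl(\nabla_{e_3}e_3-(\dv e_3)e_3\bigr).
\]
These vector fields do not depend on the signs of $e_1$ and $e_3$, and they are locally Lipschitz on their domains. By \eqref{eq:nabla-e},
\begin{equation}\label{eq:X-bound}
|X_1|\leq 3p\,|\nabla A|,\qquad |X_3|\leq 3q\,|\nabla A| .
\end{equation}
We extend $X_i$ and the function $\dv X_i$ by zero outside $U_i$, and we put
\[
\mathcal R=p^2\Ric(e_1,e_1)+q^2\Ric(e_3,e_3).
\]

\begin{proposition}\label{prop:pointwise}
The functions $\dv X_1$ and $\dv X_3$ belong to $L^\infty_{\mathrm{loc}}(M)$. At every regular point,
\begin{equation}\label{eq:pointwise}
\dv X_1+\dv X_3=\mathcal R+\mathcal P,\qquad \mathcal P\geq\frac15|\nabla A|^2 .
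\end{equation}
\end{proposition}

\begin{proof}
For any smooth vector field $e$, commuting covariant derivatives gives Yano's formula
\[
\dv\bigl(\nabla_ee-(\dv e)e\bigr)=\Ric(e,e)+\tr(\nabla e\circ\nabla e)-(\dv e)^2 .
\]
Where $p+q>0$, set $\theta=p/(p+q)\in[0,1]$. At a regular point of $U_1$, Lemma \ref{lem:eigen} and \eqref{eq:codazzi} give
\begin{gather*}
p\,\nabla_{e_1}e_1=h_{112}\,e_2+\theta h_{113}\,e_3,\qquad
p\,\dv e_1=h_{122}+\theta h_{133},\\
p^2\bigl[\tr(\nabla e_1\circ\nabla e_1)-(\dv e_1)^2\bigr]=2\theta\bigl(h_{123}^2-h_{122}h_{133}\bigr),\\
e_1(p)=-2h_{122}-h_{133},\qquad e_2(p)=2h_{112}+h_{233},\qquad e_3(p)=h_{113}-h_{223}.
\end{gather*}
Hence $\dv X_1=p^2\Ric(e_1,e_1)+\mathcal P_1$, where
\begin{align*}
\tfrac12\mathcal P_1={}&\theta h_{123}^2+\bigl[2h_{122}^2+(1+\theta)h_{122}h_{133}+\theta h_{133}^2\bigr]\\
&+\bigl[2h_{112}^2+h_{112}h_{233}\bigr]+\theta\bigl[h_{113}^2-h_{113}h_{223}\bigr].
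\end{align*}
Replacing $A$ by $-A$ exchanges the indices $1$ and $3$ and turns $\theta$ into $1-\theta$. Therefore, at a regular point of $U_3$, we have $\dv X_3=q^2\Ric(e_3,e_3)+\mathcal P_3$, where
\begin{align*}
\tfrac12\mathcal P_3={}&(1-\theta)h_{123}^2+\bigl[2h_{223}^2+(2-\theta)h_{223}h_{113}+(1-\theta)h_{113}^2\bigr]\\
&+\bigl[2h_{233}^2+h_{112}h_{233}\bigr]+(1-\theta)\bigl[h_{133}^2-h_{122}h_{133}\bigr].
\end{align*}
Both formulas have bounded coefficients, which proves the first claim.

At a regular point with $p>0=q$, we have $\theta=1$ and, by Lemma \ref{lem:eigen}, $h_{223}=h_{233}=0$. So the expression $\mathcal P_3$ vanishes there. Likewise $\mathcal P_1$ vanishes at regular points with $q>0=p$. Thus, at all regular points with $p+q>0$, the equality in \eqref{eq:pointwise} holds with $\mathcal P=\mathcal P_1+\mathcal P_3$, that is,
\begin{equation}\label{eq:P-exact}
\begin{aligned}
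\tfrac12\mathcal P={}&h_{123}^2+\bigl[2h_{122}^2+2\theta h_{122}h_{133}+h_{133}^2\bigr]\\
&+\bigl[2h_{112}^2+2h_{112}h_{233}+2h_{233}^2\bigr]\\
&+\bigl[2h_{223}^2+2(1-\theta)h_{223}h_{113}+h_{113}^2\bigr].
\end{aligned}
\end{equation}
By \eqref{eq:codazzi}, $|\nabla A|^2$ is the sum of $6h_{123}^2$ and of $4a^2+2ab+4b^2$ over the three pairs
\[
(a,b)=(h_{122},h_{133}),\quad(h_{112},h_{233}),\quad(h_{223},h_{113}).
\]
Each bracket in \eqref{eq:P-exact} is at least $2a^2+2\tau ab+b^2$ for some $\tau\in[0,1]$, and
\[
2a^2+2\tau ab+b^2-\frac{4a^2+2ab+4b^2}{10}=\frac{8a^2+(10\tau-1)ab+3b^2}{5}\geq0,
\]
because $(10\tau-1)^2\leq81<96$. This proves $\mathcal P\geq\frac15|\nabla A|^2$.

Finally, at a regular point with $p=q=0$, Lemma \ref{lem:eigen} and \eqref{eq:codazzi} give $\nabla A=0$. There \eqref{eq:pointwise} holds with $\mathcal P=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:codazzi}}\label{sec:proof}

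The fields $e_1$ and $e_3$ are singular along $\{p=0\}$ and $\{q=0\}$. We first show that these sets contribute nothing, whatever their size.

\begin{lemma}\label{lem:capacity}
For every $\varphi\in\operatorname{Lip}_c(M)$ and $i\in\{1,3\}$,
\[
\int_M\varphi\,\dv X_i\dd\mu=-\int_M\ip{\nabla\varphi}{X_i}\dd\mu .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. For $\eps>0$, let
\[
\chi_\eps=\min\bigl\{1,\max\{0,\,p/\eps-1\}\bigr\}.
\]
Then $\varphi\chi_\eps$ is Lipschitz and compactly supported in $U_1$, so
\[
\int_M\varphi\chi_\eps\dv X_1\dd\mu
=-\int_M\chi_\eps\ip{\nabla\varphi}{X_1}\dd\mu-\int_M\varphi\ip{\nabla\chi_\eps}{X_1}\dd\mu .
\]
On the support of $\varphi$, the functions $|\nabla A|$ and $|\nabla p|$ are bounded. By \eqref{eq:X-bound}, the last integral is therefore at most
\[
C\Vol\bigl(\{0<p\leq2\eps\}\cap\operatorname{supp}\varphi\bigr)
\]
in absolute value, with $C$ independent of $\eps$. This tends to zero as $\eps\downarrow0$, since the sets decrease to the empty set. The other two integrals converge by dominated convergence, because $\chi_\eps\to1$ pointwise on $U_1$.
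\end{proof}

\begin{remark}
The same estimate gives $\int_Kp^2|d\chi_\eps|^2\dd\mu\to0$ for every compact $K\subset M$. This integral is the Dirichlet energy of $\chi_\eps$ for the conformal metric $p^4g$. In other words, the crossing set has zero capacity for that metric, as the zero set of $W^+$ does for the conformal metric used in \cite{CatinoDameno}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:codazzi}]
Take $\varphi\equiv1$ in Lemma \ref{lem:capacity}. By Proposition \ref{prop:pointwise},
\begin{equation}\label{eq:integral-identity}
\int_M(\mathcal R+\mathcal P)\dd\mu=0,
\end{equation}
and \eqref{eq:main-inequality} follows. If $\Ric\geq0$, then $\mathcal R\geq0$, so $\nabla A=0$.
\end{proof}

\section{Complete hypersurfaces of $\Sph^4$}\label{sec:complete}

Compactness can be replaced by a capacity condition at infinity, modelled on the one in \cite{CatinoDameno}. We denote by $\mathring A$ the trace-free part of $A$.

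\begin{proposition}\label{prop:noncompact}
Let $(M,g)$ be a three-manifold with $\Ric\geq0$, and let $A$ be a Codazzi tensor with constant trace. Suppose that there are functions $\eta_j\in\operatorname{Lip}_c(M)$, converging to $1$ locally uniformly, such that
\[
\int_M|\mathring A|^2|d\eta_j|^2\dd\mu\longrightarrow0 .
\]
Then $A$ is parallel.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:capacity} with $\varphi=\eta_j^2$. Since $\mathcal R\geq0$, Proposition \ref{prop:pointwise} and \eqref{eq:X-bound} yield
\[
\frac15\int_M\eta_j^2|\nabla A|^2\dd\mu\leq6\int_M|\eta_j|\,|d\eta_j|\,(p+q)\,|\nabla A|\dd\mu .
\]
Now $p+q\leq\sqrt2\,|\mathring A|$, so the Cauchy--Schwarz inequality gives
\[
\int_M\eta_j^2|\nabla A|^2\dd\mu\leq C\int_M|\mathring A|^2|d\eta_j|^2\dd\mu
\]
with a universal constant $C$. The conclusion follows from Fatou's lemma.
\end{proof}

We need two known results.

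\begin{enumerate}
\item[(a)] A complete noncompact three-manifold with $\Ric\geq0$, whose scalar curvature is bounded below by a positive constant, satisfies $\Vol B(o,R)=O(R)$ as $R\to\infty$ (Munteanu--Wang \cite{MunteanuWang}, Chodosh--Li--Stryker \cite{CLS}).
\item[(b)] A complete hypersurface of $\Sph^{n+1}$ with parallel shape operator is a totally umbilical sphere or covers a product $\Sph^m(r)\times\Sph^{n-m}(\sqrt{1-r^2})$. Such a product is minimal exactly when $r^2=m/n$ (see \cite{Lawson,NomizuSmyth}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:cmc}]
Passing to a double cover if necessary, we may assume that $M$ has a global unit normal. Then $A$ is a Codazzi tensor with constant trace $H$. If $M$ is compact, $A$ is parallel by Theorem \ref{thm:codazzi}. Assume that $M$ is not compact.

The Gauss equation reads $\Ric(e_i,e_i)=2+H\lambda_i-\lambda_i^2$. Hence the triple of principal curvatures takes values in the compact set
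\[
\mathcal K=\Bigl\{\lambda\in\mathbb R^3:\ \sum_i\lambda_i=H,\quad 2+H\lambda_i-\lambda_i^2\geq0\ \text{ for all }i\Bigr\}.
\]
In particular, $A$ is bounded. The scalar curvature is a continuous nonnegative function on $\mathcal K$. If it vanished at some $\lambda\in\mathcal K$, all three Ricci eigenvalues would vanish, and so would the three sectional curvatures $1+\lambda_i\lambda_j$. This would give $(\lambda_1\lambda_2\lambda_3)^2=-1$, which is absurd. Thus the scalar curvature of $M$ has a positive lower bound, and (a) applies.

Let $\eta_j$ be a Lipschitz function equal to $1$ on $B(o,j)$, vanishing outside $B(o,2j)$ and satisfying $|d\eta_j|\leq1/j$. Then
\[
\int_M|\mathring A|^2|d\eta_j|^2\dd\mu\leq Cj^{-2}\Vol B(o,2j)\longrightarrow0,
\]
so $A$ is parallel by Proposition \ref{prop:noncompact}. In both cases we conclude by (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S4} and of Theorem \ref{thm:main} for $n=3$]
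The minimal hypersurfaces among those of Theorem \ref{thm:cmc} are the equators and the covers of $C_{1,2}$. The Ricci tensor of $C_{1,2}$ has a null direction at every point.
\end{proof}

\section{Hypersurfaces of higher odd dimension}\label{sec:odd}

Let $M$ be as in Theorem \ref{thm:main}, with $n=2k+1$ and $k\geq2$. By Myers' theorem $M$ is compact, and we may again assume that it has a global unit normal. We normalize the shape operator by setting
\[
\nu=\frac{k}{k+1},\qquad B=\sqrt\nu\,A .
\]
In this section $t_1,\dots,t_n$ are the eigenvalues of $B$, and $h_{ijl}$ are the components of $\nabla B$ in an eigenbasis. They satisfy \eqref{eq:codazzi}. By \eqref{eq:gauss} and the hypothesis,
\[
|t_i|\leq1,\qquad\sum_it_i=0,\qquad \nu K_{ij}=\nu+t_it_j .
\]
We write
\[
S=\sum_it_i^2,\qquad F=\sum_it_i^3,\qquad
\eps_i=1-|t_i|,\qquad\delta_i=1-t_i^2,\qquad x=\sum_i\delta_i=n-S,
\]
so that $0\leq\eps_i\leq\delta_i\leq1$.

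The parity of $n$ enters as follows. Choose signs $\sigma_i=\pm1$ with $t_i=\sigma_i|t_i|$. Since the $t_i$ add up to zero,
\begin{equation}\label{eq:parity}
\sum_i\sigma_i\eps_i=\sum_i\sigma_i\quad\text{is an odd integer}.
\end{equation}
In particular, $x\geq\sum_i\eps_i\geq1$. Our weight is the smooth function
\begin{equation}\label{eq:weight}
c=\frac4{x+2},\qquad\text{which satisfies}\qquad 0<c\leq\frac43,\qquad c^2x\leq2 .
\end{equation}

For a smooth symmetric $2$-tensor $T$, define a vector field by
\[
(X_T)_l=T_{ij}\nabla_jT_{il}-T_{li}\nabla_jT_{ij},
\]
where repeated indices are summed. If $T$ is diagonal in the basis $\{e_i\}$, with eigenvalues $\tau_i$, the Ricci identity gives Berger's formula \cite{BergerEbin}
\begin{equation}\label{eq:berger}
\dv X_T=\nabla_lT_{ij}\nabla_jT_{il}-|\dv T|^2+\sum_{i<j}K_{ij}(\tau_i-\tau_j)^2 .
\end{equation}
We use it for $Y=X_B$ and $Z=X_{B^2}$. From \eqref{eq:codazzi} and $\nabla_l(B^2)_{ij}=(t_i+t_j)h_{ijl}$ we obtain $Y=\frac12\nabla S=\dv(B^2)$ and
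\begin{equation}\label{eq:YZ}
\begin{gathered}
Y_l=\sum_it_ih_{iil},\\
Z_l=\sum_i(t_i^2-t_l^2)(t_i+t_l)h_{iil}=\delta_lY_l-\sum_i\delta_i(t_i+t_l)h_{iil}.
\end{gathered}
\end{equation}
Formula \eqref{eq:berger} becomes
\[
\dv Y=|\nabla B|^2+\frac{\mathcal C_1}{\nu},\qquad
\dv Z=\sum_{i,j,l}(t_i+t_j)(t_i+t_l)h_{ijl}^2-|Y|^2+\frac{\mathcal C_2}{\nu},
\]
where
\begin{align*}
\mathcal C_1&=\sum_{i<j}(\nu+t_it_j)(t_i-t_j)^2=S(n\nu-S),\\
\mathcal C_2&=\sum_{i<j}(\nu+t_it_j)(t_i^2-t_j^2)^2=\nu\Bigl(n\sum_it_i^4-S^2\Bigr)-F^2 .
\end{align*}
The first identity is that of Simons. Since $\nabla c=\frac12c^2Y$, we arrive at the weighted identity
\begin{equation}\label{eq:weighted}
\dv\bigl(c^5Y+c^6Z\bigr)=c^5\Bigl[\mathcal Q+\frac{\mathcal C_1+c\,\mathcal C_2}{\nu}\Bigr],
\end{equation}
with gradient term
\[
\mathcal Q=\sum_{i,j,l}\bigl[1+c(t_i+t_j)(t_i+t_l)\bigr]h_{ijl}^2+\frac32c\,|Y|^2+3c^2\ip YZ .
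\]

\begin{remark}
At the spectrum $(1,\dots,1,0,-1,\dots,-1)$ one has $\mathcal C_2=-\mathcal C_1=2k\nu$. So the identity for $B^2$ must be given relative weight at least $1$ there. It carries the negative term $-|Y|^2$, which is absorbed by differentiating the weights. This in turn creates the cross term $\ip YZ$, which can be controlled only if the relative weight decays as $x$ grows. The function \eqref{eq:weight} and the exponent $5$ meet all these requirements.
\end{remark}

\begin{proposition}\label{prop:gradient}
At every point of $M$, we have $\mathcal Q\geq\frac19|\nabla B|^2$.
\end{proposition}

\begin{proof}
As $h_{ijl}$ is totally symmetric, the factor $(t_i+t_j)(t_i+t_l)$ may be replaced by its symmetrization
\[
m_{ijl}=\frac12(t_i+t_j+t_l)^2-\frac16\bigl(t_i^2+t_j^2+t_l^2\bigr)\geq-\frac12 .
\]
For three distinct indices, \eqref{eq:weight} gives $1+c\,m_{ijl}\geq\frac13$.

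For $i\neq l$, the square $h_{iil}^2$ occurs three times in the sum, with total coefficient
\[
3+3c\,m_{iil}=3+2c\,(t_i^2-t_l^2)+3c\,(t_i+t_l)^2\geq\frac13+3c\,(t_i+t_l)^2 .
\]
The coefficient of $h_{lll}^2$ is $1+c\,(2t_l)^2$. Setting $b_{il}=(t_i+t_l)h_{iil}$ and using \eqref{eq:YZ}, we find
\[
\mathcal Q\geq\frac19|\nabla B|^2+\sum_l\mathcal Q_l,
\]
where
\[
\mathcal Q_l=3c\sum_{i\neq l}b_{il}^2+c\,b_{ll}^2+\Bigl(\frac32c+3c^2\delta_l\Bigr)Y_l^2-3c^2Y_l\sum_i\delta_ib_{il}.
\]
We complete the square in each $b_{il}$. Since $\delta_i^2\leq\delta_i$,
\begin{align*}
\mathcal Q_l&\geq\Bigl[\frac32c+3c^2\delta_l-\frac34c^3\sum_{i\neq l}\delta_i^2-\frac94c^3\delta_l^2\Bigr]Y_l^2\\
&\geq\Bigl[\frac34c\,(2-c^2x)+\frac32c^2(2-c)\,\delta_l\Bigr]Y_l^2 .
\end{align*}
The last expression is nonnegative by \eqref{eq:weight}.
\end{proof}

\begin{proposition}\label{prop:curvature}
At every point of $M$, we have $\mathcal C_1+c\,\mathcal C_2\geq0$.
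\end{proposition}

\begin{proof}
We may assume $S>0$. By the Cauchy--Binet formula, applied to the matrix with rows $(1)$, $(t_i)$ and $(t_i^2)$,
\[
\mathcal V:=nS\sum_it_i^4-nF^2-S^3=\sum_{i<j<l}(t_i-t_j)^2(t_i-t_l)^2(t_j-t_l)^2\geq0 .
\]
Put $D=S-n\nu$. Then $S\,\mathcal C_2=\nu\mathcal V-DF^2$, and hence
\begin{equation}\label{eq:C-identity}
S\,(\mathcal C_1+c\,\mathcal C_2)=c\,\nu\,\mathcal V-D\,(S^2+cF^2).
\end{equation}
If $D\leq0$ there is nothing to prove, so let $D>0$. Since $D+x=n/(k+1)<2$, we have $x<2$ and $c>1$. By \eqref{eq:C-identity}, it is enough to show that
\begin{equation}\label{eq:two-claims}
S^2+F^2\leq4k^2\qquad\text{and}\qquad\nu\,\mathcal V\geq4k^2D .
\end{equation}

For the first inequality, let $z=x-1\in[0,1)$, so that $S=2k-z$. We have $F=-\sum_it_i\delta_i$ and
\[
|t_i|\,\delta_i=\eps_i(1-\eps_i)(2-\eps_i)\leq2(\delta_i-\eps_i).
\]
As $\sum_i\eps_i\geq1$, this gives $|F|\leq2z$. Because $k\geq2$, it follows that
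\[
S^2+F^2\leq4k^2-z(4k-5z)\leq4k^2 .
\]

We turn to the second inequality. Since $\sum_i\eps_i\leq x<2$, the odd integer in \eqref{eq:parity} is $\pm1$. Reversing all the signs if necessary, we may suppose that $I=\{i:\sigma_i=1\}$ has $k$ elements and that its complement $J$ has $k+1$. Then
\[
E:=\sum_{i\in I}\eps_i\qquad\text{satisfies}\qquad\sum_{j\in J}\eps_j=1+E,
\]
and $1+2E\leq x<2$ gives $E<\frac12$. Thus $\delta_i\geq\frac32\eps_i$ for $i\in I$. Writing $e=\frac52E$, we obtain $x\geq1+e$, and therefore
\begin{equation}\label{eq:D-small}
D+e<1 .
\end{equation}

The mean of the $t_i$ over $I$ is $r=1-E/k\geq\frac34$, and their mean over $J$ is $-\nu r$. Let
\[
W=\sum_{j\in J}(t_j+\nu r)^2=\frac1{k+1}\sum_{\substack{j,j'\in J\\ j<j'}}(t_j-t_{j'})^2 .
\]
We have $\sum_It_i^2\leq k-\frac32E$ and $\sum_Jt_j^2=W+k\nu r^2$. Since $n\nu=k+k\nu$ and $\nu(1+r)\geq\frac23\cdot\frac74>1$,
\begin{equation}\label{eq:W-large}
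D\leq W-\frac32E-\nu(1+r)E\leq W-e .
\end{equation}

Next we keep in $\mathcal V$ only the triples with one index $i\in I$ and two indices $j,j'\in J$. For such a triple $|t_j|+|t_{j'}|\geq1-E$, so
\[
(t_i-t_j)(t_i-t_{j'})\geq t_i\,(t_i+1-E)\geq0 .
\]
The function $t\mapsto t^2(t+1-E)^2$ is convex for $t\geq0$. By Jensen's inequality and $k\geq2$,
\[
\sum_{i\in I}t_i^2(t_i+1-E)^2\geq k\,r^2(r+1-E)^2\geq4k\Bigl(1-\frac E2\Bigr)^2\Bigl(1-\frac{3E}4\Bigr)^2\geq4k(1-e).
\]
Hence $\nu\mathcal V\geq4k^2(1-e)W$. Finally, by \eqref{eq:W-large} and \eqref{eq:D-small},
\[
(1-e)W\geq(1-e)(D+e)=D+e\,(1-D-e)\geq D .
\]
This proves \eqref{eq:two-claims}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq5$]
We integrate \eqref{eq:weighted} over $M$. Propositions \ref{prop:gradient} and \ref{prop:curvature} give
\[
0\geq\frac19\int_Mc^5\,|\nabla B|^2\dd\mu,
\]
so $A$ is parallel. By (b) of Section \ref{sec:complete}, $M$ is an equator or covers some $C_{m,n-m}$ with $1\leq m\leq k$. In the second case, one of its principal curvatures has square $(n-m)/m$. The hypothesis bounds this number by $(k+1)/k$, which forces $m=k$.
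\end{proof}

\section{Sharpness of the curvature conditions}\label{sec:sharp}

\subsection{The constant in Theorem \ref{thm:main}}
The principal curvatures of $C_{k,k+1}$ are $\sqrt{(k+1)/k}$, with multiplicity $k$, and $-\sqrt{k/(k+1)}$, with multiplicity $k+1$. By \eqref{eq:gauss}, its smallest Ricci eigenvalue is $n(n-3)/(n-1)$. So no smaller constant characterizes the equator through a strict inequality.

For $n=3$ the classification itself fails as soon as the bound is relaxed. Otsuki's rotational minimal hypersurfaces \cite{Otsuki} are generated by a one-parameter family of curves with periodically varying distance from the axis. At one end of the parameter interval, their principal curvatures converge uniformly to those of $C_{1,2}$. A curve closes up when the angle swept during one period is a rational multiple of $\pi$. This angle is a nonconstant analytic function of the parameter, so closed curves occur in every subinterval. Hence, for every $\eps>0$, there is a closed minimal hypersurface of $\Sph^4$ with $\Ric\geq-\eps$, positive scalar curvature and $\nabla A\not\equiv0$. In particular, the Ricci curvature cannot be replaced by the scalar curvature in Theorems \ref{thm:codazzi} and \ref{thm:cmc}.

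\subsection{Dimension and codimension}
Theorem \ref{thm:codazzi} does not hold in all dimensions. Cartan's minimal isoparametric hypersurface in $\Sph^7$ has principal curvatures $\sqrt3,0,-\sqrt3$, each of multiplicity two \cite{Cartan}. It satisfies $\Ric\geq2$, and its shape operator is a trace-free Codazzi tensor which is not parallel.

Corollary \ref{cor:S4} does not hold in all codimensions. The Veronese immersion $\Sph^3\to\Sph^8$ is minimal and not totally geodesic, and its induced metric has $\Ric=3/4$.

\begin{remark}
Cartan's hypersurface in $\Sph^4$ illustrates \eqref{eq:integral-identity}. It has $p=q=\sqrt3$ and $\Ric(e_1,e_1)=\Ric(e_3,e_3)=-1$, so $\mathcal R=-6$. The only nonzero component of $\nabla A$ is $h_{123}$, and Simons' identity gives $h_{123}^2=3$. By \eqref{eq:P-exact} we get $\mathcal P=6$, so the two terms cancel at every point.
\end{remark}

\end{document}
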